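# A short proof of the Sugimoto–Tomita theorem, with the sharp order on every modulation space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugimoto and Tomita proved that all pseudo-differential operators with symbols in $S^m_{\rho,\delta}$ are bounded on $M^{2,q}(\mathbb R^n)$ if and only if $m\le-\delta n|1/q-1/2|$. We give a short, self-contained proof of both directions. The same proof determines the sharp order on every $M^{p,q}$. It also gives Calderón–Zygmund operators that are unbounded on $M^{p,q}$ whenever $(p,q)\ne(2,2)$.

## 1. Introduction

Throughout, $m\in\mathbb R$, $0\le\delta\le\rho\le1$ and $\delta<1$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The class $S^m_{\rho,\delta}$ consists of the smooth functions $\sigma$ on $\mathbb R^n\times\mathbb R^n$ with
$$|\partial_\xi^\alpha\partial_x^\beta\sigma(x,\xi)|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}.$$
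Such a symbol defines a continuous operator on the Schwartz space $\mathcal S$ by
$$\sigma(X,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi)\,d\xi,\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx.$$

Fix $0\le\varphi\in C_c^\infty((-\frac34,\frac34)^n)$ with $\sum_{k\in\mathbb Z^n}\varphi(\xi-k)^2=1$, and put $\square_k=\varphi(D-k)$, where $D=-i\nabla$. We use the standard norm on the modulation space $M^{p,q}$ (see [F], or [ST1, (3.11)]):
$$\|f\|_{p,q}=\big\|(\|\square_kf\|_{L^p})_{k\in\mathbb Z^n}\big\|_{\ell^q}.$$
An operator $T$ is *bounded on* $M^{p,q}$ if $\|Tf\|_{p,q}\le C\|f\|_{p,q}$ for all $f\in\mathcal S$. For $p,q<\infty$ this is the usual notion, by density.

**Theorem.** *Let $1\le p,q\le\infty$ and*
$$d=\operatorname{diam}\Big\{\frac12,\frac1p,\frac1q\Big\}=\max\Big\{\Big|\frac1p-\frac12\Big|,\Big|\frac1q-\frac12\Big|,\Big|\frac1p-\frac1q\Big|\Big\}.$$
*Then $\sigma(X,D)$ is bounded on $M^{p,q}$ for every $\sigma\in S^m_{\rho,\delta}$ if and only if $m\le-\delta nd$.*

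### Previous results

The case $p=2$, $1<q<\infty$ is the main theorem of Sugimoto and Tomita [ST1, Theorem 1.1]. For general $1<p,q<\infty$, with $p'$ the conjugate exponent, they proved the following.

- The condition $m\le-\delta n\operatorname{diam}\{1/p',1/p,1/q\}$ is sufficient [ST1, Theorem 3.1]. This diameter is their $\mu_1-\mu_2$.
- The condition $m\le-\delta n|1/q-1/2|$ is necessary [ST2].

Their proof of sufficiency uses a three-parameter decomposition of the symbol, the sharp dilation theorem for modulation spaces [ST3], the Calderón–Vaillancourt theorem [CV], interpolation and the calculus of adjoints. Necessity is the subject of the separate paper [ST2].

Later results give a second route to the same sufficient condition. One combines the theorem of Kato and Tomita on $\alpha$-modulation spaces [KT] with the embeddings of Toft–Wahlberg [TW] and Han–Wang [HW]. This requires the theory of those spaces, a two-parameter decomposition of the symbol, and the embedding theorems.

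### What is new

*The proof.* We do not decompose the symbol. Sufficiency follows from one estimate for sums of wave packets and one chain of Hölder and Minkowski inequalities. Necessity follows by testing multiplication by $\bar uv$ against $u$ and $v$. This produces the positive integral $\int|uv|^2$, so no oscillatory sum has to be estimated.

None of the theorems listed above is used, and there is no interpolation or symbolic calculus. The critical order needs no separate argument, and neither do the ranges $q<2$ and $q>2$. The Calderón–Vaillancourt theorem is recovered as the case $p=q=2$.

*The result.* Since $1/2$ lies between $1/p$ and $1/p'$, the Theorem contains both results of Sugimoto and Tomita, and it closes the gap between them. To my knowledge the sharp order for general $(p,q)$ is new. Section 4 recovers their theorem on Calderón–Zygmund operators [ST1, Theorems 1.2 and 4.1] and extends it to $q=2$, $p\ne2$.

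*Borrowed ideas.* The blocks in Section 2 are a lattice version of the $\alpha$-coverings of Gröbner and of Borup–Nielsen [G, BN]. An inequality related to (1) appears in [KT]. Almost diagonalization by wave packets is a standard method [Gr], as is the use of local $L^2$ norms [KMT]. The function $u_2$ in Section 3 resembles the examples in [ST2], and $u_3$ uses the Rudin–Shapiro polynomials [R].

We write $(f,g)=\int f\bar g$. Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, cutoffs and symbol, and on orders of differentiation or decay.

## 2. Sufficiency

Let $T=\sigma(X,D)$ with $\sigma\in S^m_{\rho,\delta}\subset S^m_{\delta,\delta}$.

### Step 1. Group the frequencies into blocks

Put $\kappa(\xi)=\langle\xi\rangle^{-\delta}\xi$. For $|\eta|\le|\xi|$,
$$(1-\delta)|\xi-\eta|\le\langle\xi\rangle^\delta|\kappa(\xi)-\kappa(\eta)|\le2|\xi-\eta|.\tag{1}$$
Indeed, on the segment from $\eta$ to $\xi$, the symmetric matrix $\kappa'(\zeta)=\langle\zeta\rangle^{-\delta}(I-\delta\langle\zeta\rangle^{-2}\zeta\zeta^{\mathsf T})$ is at least $(1-\delta)\langle\xi\rangle^{-\delta}I$. Integrating gives the left inequality. For the right one, set $t=\langle\xi\rangle/\langle\eta\rangle\ge1$. The middle term of (1) is $|\xi-t^\delta\eta|\le|\xi-\eta|+(t-1)|\eta|$, and $(t-1)|\eta|\le\langle\xi\rangle-\langle\eta\rangle\le|\xi-\eta|$.

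Partition $\mathbb Z^n$ into the blocks
$$B_\nu=\{k\in\mathbb Z^n:\kappa(k)\in\nu+[0,1)^n\},\qquad\nu\in\mathbb Z^n,$$
and discard the empty ones. Choose $k_\nu\in B_\nu$ and put $\lambda_\nu=\langle k_\nu\rangle^\delta\ge1$. Since $\langle\kappa(k)\rangle\asymp\langle k\rangle^{1-\delta}$, we have $\langle k\rangle\asymp\langle\nu\rangle^{1/(1-\delta)}$ on $B_\nu$. Together with (1), this gives
$$|k-k_\nu|\lesssim\lambda_\nu\quad(k\in B_\nu),\qquad\text{hence}\quad\#B_\nu\lesssim\lambda_\nu^n,\tag{2}$$
$$\langle\mu-\nu\rangle\lesssim1+|k-k_\nu|/\lambda_\nu\quad(k\in B_\mu),\tag{3}$$
$$\lambda_\mu/\lambda_\nu\lesssim\langle\mu-\nu\rangle^{\delta/(1-\delta)}.\tag{4}$$

### Step 2. Estimate $T$ between two blocks

For $y\in\mathbb R^n$ and a finitely supported sequence $a=(a_k)$, define $W_ya\in\mathcal S$ by
$$\widehat{W_ya}(\xi)=e^{-iy\cdot\xi}\sum_ka_k\varphi(\xi-k).$$
Let $|a|$ denote the $\ell^2$ norm of $a$.

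**Lemma.** *If $a$ is supported in $B_\nu$ and $b$ in $B_\mu$, then for every integer $M\ge0$,*
$$|(TW_ya,W_xb)|\lesssim\langle k_\nu\rangle^m\langle\mu-\nu\rangle^{-2M}\langle x-y\rangle^{-n-1}|a|\,|b|.$$

*Proof.* Put
$$\lambda=\lambda_\nu,\qquad L(\xi)=\langle(\xi-k_\nu)/\lambda\rangle^{2M},\qquad u=W_ya,\qquad v=L(D)^{-1}W_xb.$$
We must estimate $(L(D)Tu,v)$.

By (2), there is a fixed $\chi\in C_c^\infty$ with $\chi((\xi-k_\nu)/\lambda)=1$ on the support of $\hat u$. Since $L$ is a polynomial, differentiation under the integral sign gives
$$L(D)Tu=\tau(X,D)u,\qquad\tau(z,\xi)=\chi\Big(\frac{\xi-k_\nu}{\lambda}\Big)L(\xi+D_z)\sigma(z,\xi).$$
On the support of $\tau$ we have $|\xi-k_\nu|\lesssim\lambda$, and so $\langle\xi\rangle\asymp\langle k_\nu\rangle$ because $\delta<1$. Moreover, $L(\xi+D_z)$ is a fixed polynomial in $(\xi-k_\nu)/\lambda$ and $D_z/\lambda$. Hence $|\partial_\xi^\alpha\tau|\lesssim\langle k_\nu\rangle^m\lambda^{-|\alpha|}$. Integration by parts now bounds the kernel of $\tau(X,D)$:
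$$\Big|\int e^{i(z-z')\cdot\xi}\tau(z,\xi)\,d\xi\Big|\lesssim\langle k_\nu\rangle^m\lambda^n\langle\lambda(z-z')\rangle^{-2n-2}.$$
We have $\langle x-y\rangle\lesssim\langle x-z\rangle\langle\lambda(z-z')\rangle\langle z'-y\rangle$, and the $L^1$ norm of $\lambda^n\langle\lambda\,\cdot\rangle^{-n-1}$ is independent of $\lambda$. So Young's inequality gives
$$\langle x-y\rangle^{n+1}|(L(D)Tu,v)|\lesssim\langle k_\nu\rangle^m\,\|\langle\cdot-y\rangle^{n+1}u\|_{L^2}\,\|\langle\cdot-x\rangle^{n+1}v\|_{L^2}.$$
By Plancherel's theorem, the last two norms are comparable to the Sobolev $H^{n+1}$ norms of
$$\sum_ka_k\varphi(\xi-k)\qquad\text{and}\qquad\frac1{L(\xi)}\sum_kb_k\varphi(\xi-k).$$
The translates of $\varphi$ have bounded overlap, so the first norm is $\lesssim|a|$. On the support of the second function, (3) and $\lambda\ge1$ give $|\partial^\alpha(1/L)|\lesssim1/L\lesssim\langle\mu-\nu\rangle^{-2M}$. So the second norm is $\lesssim\langle\mu-\nu\rangle^{-2M}|b|$. ∎

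### Step 3. Sum over the blocks

For $f\in\mathcal S$, let $f_\nu(y)$ be the finite vector $(\square_kf(y))_{k\in B_\nu}$. Taking Fourier transforms shows that
$$f=\sum_k\square_k^2f=\sum_\nu\int W_y\big(f_\nu(y)\big)\,dy,\qquad(Tf,W_xb)=\sum_k\square_kTf(x)\,\overline{b_k}.$$
The first expansion converges in $\mathcal S$, since $\square_kf(y)$ decays rapidly in $(k,y)$. Insert it into the second identity, apply the Lemma, and take the supremum over unit vectors $b$ supported in $B_\mu$. This gives
$$|(Tf)_\mu(x)|\lesssim\sum_\nu\langle k_\nu\rangle^m\langle\mu-\nu\rangle^{-2M}\int\langle x-y\rangle^{-n-1}|f_\nu(y)|\,dy.\tag{5}$$

Let $r=\max(2,p,q)$ and $s=\min(2,p,q)$, so that $d=1/s-1/r$. Put $[f]_\nu=\|f_\nu\|_{\ell^q(L^p)}$, so that $\|f\|_{p,q}=\|([f]_\nu)_\nu\|_{\ell^q}$. Then
$$\lambda_\nu^{n(\frac1r-\frac1q)}[f]_\nu\lesssim\|f_\nu\|_{\ell^r(L^p)}\le\|f_\nu\|_{L^p(\ell^2)}\le\|f_\nu\|_{\ell^s(L^p)}\lesssim\lambda_\nu^{n(\frac1s-\frac1q)}[f]_\nu.\tag{6}$$
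The outer inequalities are Hölder's, using $\#B_\nu\lesssim\lambda_\nu^n$. The inner ones follow from Minkowski's inequality, since $s\le p\le r$, and from $\ell^s\subset\ell^2\subset\ell^r$.

Take $L^p$ norms in (5), and apply the left half of (6) to $Tf$ and the right half to $f$:
$$[Tf]_\mu\lesssim\sum_\nu\langle\mu-\nu\rangle^{-2M}\Big(\frac{\lambda_\mu}{\lambda_\nu}\Big)^{n(\frac1q-\frac1r)}\langle k_\nu\rangle^{m+\delta nd}\,[f]_\nu.$$
If $m\le-\delta nd$ and $M$ is large, then (4) bounds the right side by $C\sum_\nu\langle\mu-\nu\rangle^{-n-1}[f]_\nu$. Young's inequality on $\mathbb Z^n$ gives $\|Tf\|_{p,q}\lesssim\|f\|_{p,q}$. ∎

## 3. Necessity

### Step 1. Three test functions

Let $Q=[0,2\pi]^n$. Choose $\Phi\in\mathcal S$ with $\operatorname{supp}\hat\Phi\subset[-\frac14,\frac14]^n$ and $|\Phi|\ge2$ on $Q$. For example, take $3\Phi_0(\varepsilon x)$ with $\hat\Phi_0\in C_c^\infty$, $\Phi_0(0)=1$ and $\varepsilon$ small. Then fix $A>2\pi$ so large that $\sum_{k\ne0}|\Phi(x-Ak)|\le1$ on $Q$.

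For $N=2^t$, $t=0,1,\dots$, let $\Lambda=\{0,\dots,N-1\}^n$ and
$$u_1(x)=\sum_{k\in\Lambda}\Phi(x-Ak),\qquad u_2(x)=\sum_{k\in\Lambda}e^{ik\cdot x}\Phi(x-Ak),\qquad u_3=Ru_1.$$
Here $R(x)=N^{-n/2}\sum_{k\in\Lambda}\pm e^{ik\cdot x}$, with signs chosen so that $|R|\le2^{n/2}$. Such signs come from the Rudin–Shapiro recursion
$$P_0^\pm=1,\qquad P_{t+1}^\pm(z)=\big(P_t^+(z)\pm z^{2^t}P_t^-(z)\big)/\sqrt2.$$
It preserves $|P_t^+|^2+|P_t^-|^2=2$ on $|z|=1$, so we may take $R(x)=\prod_{l=1}^nP_t^+(e^{ix_l})$. (For $p=2$, only $u_1$ and $u_2$ are needed.)

The three functions are bounded uniformly in $N$, and their Fourier transforms are supported in $[-\frac14,N-\frac34]^n$. On each of the $N^n$ disjoint cubes $Ak+Q$, $k\in\Lambda$, we have $|u_1|,|u_2|\ge1$, and $|R|^2$ has mean $1$. Therefore
$$\int|u_cu_{c'}|^2\ge N^n\qquad(c\ne c').\tag{7}$$

Their modulation norms can be read off. If $F=\sum_ke^{ik\cdot x}F_k$ with $\operatorname{supp}\hat F_k\subset[-\frac14,\frac14]^n$, then $\square_kF=e^{ik\cdot x}F_k$ by the choice of $\varphi$. Also $\|u_1\|_{L^p}\lesssim N^{n/p}$, because $\|u_1\|_{L^1}\lesssim N^n$ and $\|u_1\|_{L^\infty}\lesssim1$. Hence
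$$\|u_c\|_{p,q}\lesssim N^{n\theta_c},\qquad\|u_c\|_{p',q'}\lesssim N^{n(1-\theta_c)},$$
where
$$(\theta_1,\theta_2,\theta_3)=\Big(\frac1p,\ \frac1q,\ \frac1p+\frac1q-\frac12\Big).$$
The largest difference between these three numbers is $d$. Choose $c\ne c'$ with $\theta_{c'}-\theta_c=d$, and put $u=u_c$, $v=u_{c'}$. Then
$$\|u\|_{p,q}\,\|v\|_{p',q'}\lesssim N^{n(1-d)}.\tag{8}$$

### Step 2. The symbol

Let $N_j=2^{\lfloor j\delta\rfloor}$. Fix $j_0\ge0$ with $\sqrt n\,N_j\le2^{j-3}$ for all $j\ge j_0$. For such $j$, take $u,v$ as above with $N=N_j$, and set
$$h_j=\bar uv,\qquad f_j=e^{i2^jx_1}u,\qquad g_j=e^{i2^jx_1}v.$$
The functions $h_j$ are uniformly bounded and $\operatorname{supp}\hat h_j\subset[-N_j,N_j]^n$. By Bernstein's inequality, $|\partial^\beta h_j|\lesssim2^{j\delta|\beta|}$.

Let $e_1=(1,0,\dots,0)$. Choose $\psi\in C_c^\infty$ supported in $|\xi-e_1|\le\frac14$ and equal to $1$ on $|\xi-e_1|\le\frac18$. Define
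$$\sigma(x,\xi)=\sum_{j\ge j_0}2^{jm}h_j(x)\psi(2^{-j}\xi),\qquad T=\sigma(X,D).\tag{9}$$
The summands have disjoint $\xi$-supports, on which $\langle\xi\rangle\asymp2^j$. Thus $\sigma\in S^m_{1,\delta}\subset S^m_{\rho,\delta}$. Since $\psi(2^{-j}\xi)=1$ on the support of $\hat f_j$, we have $Tf_j=2^{jm}h_jf_j$. By (7),
$$(Tf_j,g_j)=2^{jm}\int|uv|^2\ge2^{jm}N_j^n.$$

Suppose that $T$ is bounded on $M^{p,q}$. Multiplication by $e^{i2^jx_1}$ only shifts the index $k$, so it preserves modulation norms. Hölder's inequality and (8) therefore give
$$(Tf_j,g_j)=\sum_k(\square_kTf_j,\square_kg_j)\le\|Tf_j\|_{p,q}\|g_j\|_{p',q'}\lesssim N_j^{n(1-d)}.$$
So $2^{jm}N_j^{nd}\asymp2^{j(m+\delta nd)}$ stays bounded as $j\to\infty$, which forces $m\le-\delta nd$. The Theorem is proved. ∎

## 4. Calderón–Zygmund operators

Let $T^{\mathsf t}$ be the transpose of $T$. Fix $\eta\in C_c^\infty$ equal to $1$ near $0$. As in [ST1], the action of $T$ on a polynomial $P$ is the functional
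$$g\mapsto\lim_{\varepsilon\to0}\int T\big(\eta(\varepsilon\,\cdot)P\big)\,g$$
on test functions with sufficiently many vanishing moments.

**Corollary.** *Let $1\le p,q\le\infty$ and $(p,q)\ne(2,2)$. There is an operator $T$, unbounded on $M^{p,q}$, such that:*

1. *$T$ is bounded on $L^2$, and so has the weak boundedness property;*
2. *its kernel is smooth for $x\ne y$, with $|\partial_x^\alpha\partial_y^\beta K(x,y)|\lesssim|x-y|^{-n-|\alpha|-|\beta|}$ for all $\alpha,\beta$;*
3. *$T(P)=T^{\mathsf t}(P)=0$ for every polynomial $P$.*

*Proof.* Here $d>0$. Take (9) with $\delta=\frac12$ and $-nd/2<m<0$. By Section 3, $T$ is unbounded on $M^{p,q}$. Since $m<0$, the series $T=\sum_j2^{jm}h_j\psi(2^{-j}D)$ converges in the $L^2$ operator norm. This proves 1.

The kernel is $K(x,y)=\sum_j2^{j(m+n)}h_j(x)\check\psi(2^j(x-y))$. With $E=n+|\alpha|+|\beta|$, we get
$$|\partial_x^\alpha\partial_y^\beta K(x,y)|\lesssim\sum_j2^{jE}\langle2^j(x-y)\rangle^{-E-1}\lesssim|x-y|^{-E}.$$
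This proves 2.

For $g\in\mathcal S$ we have
$$Tg=\sum_j2^{jm}h_j\,\psi(2^{-j}D)g,\qquad T^{\mathsf t}g=\sum_j2^{jm}\psi(-2^{-j}D)(h_jg).$$
Since $|\partial^\beta h_j|\lesssim2^{j|\beta|/2}$, integration by parts shows that each derivative of $\hat g$ and of $\widehat{h_jg}$ is $O(2^{-jM/2})$ on $|\xi|\asymp2^j$, for every $M$. So both series converge in $\mathcal S$. The Fourier transform of the $j$th term of either series vanishes on $|\xi|<2^{j-1}$. Hence all moments of $Tg$ and $T^{\mathsf t}g$ vanish, and
$$\int T\big(\eta(\varepsilon\,\cdot)P\big)\,g=\int\eta(\varepsilon\,\cdot)P\;T^{\mathsf t}g\longrightarrow\int P\;T^{\mathsf t}g=0.$$
The same holds with $T$ and $T^{\mathsf t}$ exchanged. This proves 3. ∎
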